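\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Threshold Rule for Contracts with Submodular Inspection Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who pays an agent for success may also pay to inspect a set of the agent's actions, and refuse payment when the inspection exposes a deviation. Ezra, Leonardi and Russo proved that, for submodular inspection costs, an optimal randomized incentive-compatible inspection scheme can be computed in polynomial time and needs at most $n+1$ inspected sets, where $n$ is the number of actions.

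We give a short, self-contained proof of their theorem. For each suggested action and payment, we write down an optimal inspection explicitly: draw a random threshold, and inspect either the actions below it or the suggested action, whichever is cheaper. One inequality certifies optimality. The best payment is then an endpoint of one of polynomially many intervals, or is given by a square root. The proof also lowers the support bound to $n$ and the number of value queries from $O(n^4)$ to $O(n^2)$.
\end{abstract}

\section{Introduction}

Contract theory asks how a principal should pay an agent whose effort she cannot see \cite{Holmstrom79,GrossmanH83}. In its most basic version, the agent picks one of $n$ actions, bears its cost, and succeeds with a probability that depends on the action. The principal has a single instrument, the amount $\alpha$ that she pays upon success. To make a demanding action attractive, she may have to pay far more than it costs.

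\paragraph{Contracts with Inspection Schemes.} \citet{EzraLR26} give the principal a second instrument. She suggests an action $i$ and commits to inspecting a random set $S$ of actions, at cost $v(S)$. An agent who takes $j\neq i$ forfeits his payment if $S$ contains $j$ or $i$. A deviation can therefore be caught directly, by inspecting it, or indirectly, by inspecting the suggested action. The following example, adapted from \cite[Appendix~B]{EzraLR26}, shows that an optimal scheme may mix the two.

\begin{tcolorbox}
\begin{example}\label{ex:main}
Three actions $\bot,b,g$ have success probabilities $\frac14,\frac25,1$ and costs $0,\frac1{10},\frac12$. The inspection cost is additive, with $v(\{\bot\})=\frac1{10}$ and $v(\{b\})=v(\{g\})=\frac15$.
\begin{itemize}
\item Suggesting $\bot$ or $b$ earns the principal at most $\frac3{10}$. Suggesting $g$ requires $\alpha\ge\frac12$. A payment $\alpha\geq\frac23$ needs no inspection and earns at most $\frac13$.
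\item For $\alpha\in[\frac12,\frac23]$, she can draw $x$ uniformly from $[0,\alpha]$, and inspect nothing if $x\le 4\alpha-2$, the set $\{\bot\}$ if $4\alpha-2<x\le\frac52\alpha-1$, and the set $\{g\}$ otherwise. In the last case, $\{g\}$ is a cheaper substitute for $\{\bot,b\}$.
\item By Lemma~\ref{lem:threshold}, this is an optimal way to incentivize $g$ with payment $\alpha$. Payment and inspection together cost $\alpha+\frac{3}{10\alpha}-\frac9{20}$. The best payment is thus $\alpha=\sqrt{3/10}$, which earns about $0.355$.
\end{itemize}
\end{example}
\end{tcolorbox}

The purpose of this paper is to show that \emph{every instance with a submodular inspection cost is solved in the same way as this example}.

\subsection{Our Contribution and Techniques}

We reprove the main theorem of \citet[Theorem~4.1]{EzraLR26}, under the same assumptions and with $n$ in place of their support bound $n+1$.

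\medskip
\noindent\textbf{Main Result (Theorem~\ref{thm:main}):} For submodular inspection costs, an optimal randomized incentive-compatible scheme that inspects at most $n$ different sets can be computed exactly, in polynomial time, from value queries.
\medskip

The original proof treats the probability of inspecting the suggested action as a separate variable. It first shows that this action may be assumed to be inspected alone, and then uses the Lov\'asz extension to realize prescribed marginals for the other actions. Since those marginals depend on the extra variable, it enumerates both an interval of payments and the number of actions that need no direct inspection. Each choice gives a nonlinear program in two variables, which is solved along the edges of a polygon. Finally, solutions are translated in both directions between these programs and an exponentially large one.

Our observation is that the extra variable is unnecessary. All deviations in a set $P$ can be caught for
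\[
\min\{v(P),\,v(\{i\})\},
\]
so the option of inspecting $i$ simply caps the cost function. The increments of the capped cost along a sorted list of actions serve as prices. Every inspection costs at least the total price of the deviations it catches, and a threshold rule meets the resulting lower bound exactly (Lemma~\ref{lem:threshold}). This one lemma replaces the normalization, the lemma on marginals, the second enumeration, the two-variable programs and the translation between programs. What remains is to minimize a function of the form $f(i)\alpha+B/\alpha+C$ on an interval.

As a by-product, the algorithm needs only $O(n^2)$ value queries, all of which can be chosen in advance (Proposition~\ref{prop:queries}). The bound in \cite{EzraLR26} is $O(n^4)$.

\subsection{Related Work}

\paragraph{Algorithmic Contract Theory.} Computational work on contracts includes the study of linear contracts \cite{DuttingRT19} and of contracts for combinatorial actions \cite{DuttingEFK21}. We refer to \cite{DuttingFT24} for a survey.

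\paragraph{Inspection Strategies.} The model and the theorem are due to \citet{EzraLR26}, and we know of no proof other than theirs. We retain two of their ideas: inspecting nested sets, and cutting the range of payments where the order of the incentive constraints changes. They also treat deterministic schemes, hardness beyond submodular costs, and a model with one-bit feedback, none of which we revisit. \citet{FallahJ24} consider a single type of inspection, which tests compliance with a safety requirement. They find the least inspection probability for each payment and then optimize the payment piece by piece. Our proof has the same outline, and our ratios $t_j/\alpha$ have a counterpart in their formula for that probability. \citet{SaigGPTT26} study the inspection of outcomes rather than actions.

\paragraph{Submodular Functions.} Pricing elements by their marginal values along a chain is the greedy argument of \citet{Edmonds70}, which underlies the extension of \citet{Lovasz83}. It also appears, without the cap, in the proof of \cite[Lemma~4.3]{EzraLR26}. That a capped monotone submodular function remains submodular is a standard fact. We prove the one inequality we need directly, and invoke none of these results.

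\section{Fully-Observable Inspection Model}\label{sec:model}

We use the model of \cite[Section~2]{EzraLR26}. An instance $(A,c,f,v)$ has a set $A$ of $n$ actions. Action $j$ has cost $c(j)\ge0$ and success probability $f(j)\in[0,1]$, and some action $\bot$ has $c(\bot)=0$. Success is worth $1$ to the principal. An \emph{inspection scheme} $(i,\alpha,p)$ specifies a suggested action $i\in A$, a payment $\alpha\in[0,1]$, and a distribution $p$ over subsets of $A$.

\paragraph{Agent's and Principal's Utility.} A set $S$ \emph{catches} an action $j\ne i$ if $S\cap\{i,j\}\neq\emptyset$. Let $q_j$ be the probability that $S\sim p$ catches $j$. The agent is paid when he succeeds and is not caught. The scheme is \emph{incentive-compatible} (IC) if no deviation is better for him than $i$, that is,
\begin{equation}\label{eq:ic}
\alpha f(i)-c(i)\ \ge\ \alpha f(j)(1-q_j)-c(j)\qquad\text{for all } j\neq i.
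\end{equation}
The principal's utility from an IC scheme is $(1-\alpha)f(i)-\mathbb{E}_{S\sim p}[v(S)]$. An IC scheme is \emph{optimal} if it maximizes this utility.

\paragraph{Inspection Cost Functions.} The function $v:2^A\to\R_{\ge0}$ is monotone, and $v(\emptyset)=0$. Write $v(j\mid S)=v(S\cup\{j\})-v(S)$. We call $v$ \emph{submodular} if $v(j\mid S)\ge v(j\mid T)$ whenever $S\subseteq T$. Algorithms are given $c$ and $f$ explicitly, and learn $v(S)$ by making a \emph{value query} on $S$.

\section{Randomized Inspection Schemes: Submodular Inspection Cost}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
Every instance $(A,c,f,v)$ with submodular $v$ has an optimal IC scheme $(i,\alpha,p)$ in which $p$ is supported on at most $n$ sets. Such a scheme can be computed in time polynomial in $n$, using value queries to $v$.
\end{theorem}

We begin by solving the problem for a fixed action $i$ with $f(i)>c(i)>0$ and a fixed payment $\alpha\in J_i=[c(i)/f(i),1]$. The left side of \eqref{eq:ic} is then non-negative, so actions with $f(j)=0$ impose no constraint. To each action $j$ in $A^+=\{j\in A: f(j)>0\}$ we assign the \emph{threshold}
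\[
t_j=\frac{\alpha f(i)-c(i)+c(j)}{f(j)}\ \ge\ 0 .
\]
This is the payment at which $j$, if never caught, would give the agent the utility that he now gets from $i$. In particular, $t_i=\alpha$. Rearranging \eqref{eq:ic}, the scheme $(i,\alpha,p)$ is IC if and only if
\begin{equation}\label{eq:catch}
q_j\ \ge\ 1-\frac{t_j}{\alpha}\qquad\text{for all } j\in A^+\setminus\{i\}.
\end{equation}

\begin{definition}[Threshold rule]\label{def:threshold}
Sort $A^+$ by non-decreasing threshold, with ties in any order, and name the actions that precede $i$ as $1,\dots,m$, in this order. Put $t_0=0$ and $t_{m+1}=\alpha$. For $k=0,\dots,m$, let $P_k=\{1,\dots,k\}$, and let $S_k$ be the cheaper of $P_k$ and $\{i\}$, preferring $P_k$ in a tie. The \emph{threshold rule} $p^{\alpha}$ draws $k\in\{0,\dots,m\}$ with probability $(t_{k+1}-t_k)/\alpha$ and inspects $S_k$. The \emph{price} of action $k\in\{1,\dots,m\}$ is $y_k=v(S_k)-v(S_{k-1})$.
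\end{definition}

\begin{lemma}\label{lem:threshold}
The scheme $(i,\alpha,p^\alpha)$ is IC, and its expected inspection cost is
\begin{equation}\label{eq:cost}
\sum_{k=1}^m y_k\Bigl(1-\frac{t_k}{\alpha}\Bigr).
\end{equation}
If $v$ is submodular, then no IC scheme $(i,\alpha,p)$ has a smaller expected inspection cost.
\end{lemma}

\begin{proof}
The rule draws an index $\ell\ge k$ with probability $1-t_k/\alpha$, and in that event $S_\ell$ catches action $k$. Every action $j$ that follows $i$ in the order has $t_j\ge\alpha$. Hence \eqref{eq:catch} holds. Since $v(S_\ell)=y_1+\dots+y_\ell$, the price $y_k$ is paid exactly when $\ell\geq k$, which gives \eqref{eq:cost}.

For the lower bound, note that $v(S_k)=\min\{v(P_k),v(\{i\})\}$. Capping a non-decreasing sequence keeps it non-decreasing and does not enlarge its increments, so $0\le y_k\le v(k\mid P_{k-1})$. We claim that every $S\subseteq A$ satisfies
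\begin{equation}\label{eq:price}
\sum_{k\in P_m:\ S\text{ catches }k} y_k\ \le\ v(S).
\end{equation}
If $i\in S$, the left side is $v(S_m)\le v(\{i\})\le v(S)$. If $i\notin S$, then by submodularity it is
\[
\sum_{k\in S\cap P_m}y_k\ \le\ \sum_{k\in S\cap P_m}v(k\mid S\cap P_{k-1})\ =\ v(S\cap P_m)\ \le\ v(S).
\]
Now let $(i,\alpha,p)$ be IC. Taking expectations in \eqref{eq:price}, and then using \eqref{eq:catch} and $y_k\ge0$, we obtain
\[
\mathbb{E}_{S\sim p}[v(S)]\ \ge\ \sum_{k=1}^m y_kq_k\ \ge\ \sum_{k=1}^m y_k\Bigl(1-\frac{t_k}{\alpha}\Bigr).\qedhere
\]
\end{proof}

\subsection{Algorithm}

It remains to choose $i$ and $\alpha$. The algorithm builds a list of candidate schemes.

\paragraph{Step 1: Choosing the action.} For each $i$ with $c(i)=0$, list the scheme that suggests $i$, pays $0$ and inspects $\emptyset$. For each $i$ with $f(i)>c(i)>0$, perform Steps 2 and 3.

\paragraph{Step 2: Fixing the order.} Each threshold $t_j$, $j\in A^+$, is an affine function of $\alpha$. Cut $J_i$ wherever two distinct such functions meet. This leaves at most $\binom n2+1$ closed intervals. For each interval, sort the thresholds at its midpoint, breaking ties by a fixed order on $A$. The thresholds remain sorted on the whole interval, so the same $m$, $S_k$ and $y_k$ serve in Definition~\ref{def:threshold} for all its points. Compute them.

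\paragraph{Step 3: Choosing the payment.} For each interval, let
\[
B=\sum_{k=1}^m y_k\,\frac{c(i)-c(k)}{f(k)} .
\]
List $(i,\alpha,p^\alpha)$ for both endpoints $\alpha$ of the interval. If $B>0$ and $\alpha=\sqrt{B/f(i)}$ lies in the interval, list the scheme for this $\alpha$ as well.

\paragraph{Step 4: Output.} Return the listed scheme that is best for the principal.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Correctness.} The schemes of Step 1 are clearly IC, and those of Step 3 are IC by Lemma~\ref{lem:threshold}. It suffices to show that every IC scheme $(i,\alpha,p)$ is matched or beaten by a listed one.

If $c(i)=0$, Step 1 lists a scheme with utility $f(i)$, the most that action $i$ can yield. If $c(i)>0$, then \eqref{eq:ic} with $j=\bot$ gives $\alpha f(i)\ge c(i)$. When $f(i)\le c(i)$, the principal's utility is therefore at most $0$, and the listed scheme for $\bot$ is at least as good.

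Otherwise $f(i)>c(i)>0$ and $\alpha\in J_i$, so $\alpha$ lies in an interval of Step 2. By Lemma~\ref{lem:threshold}, we may replace $p$ by $p^\alpha$. Substituting the definition of $t_k$ into \eqref{eq:cost}, the expected payment plus the expected inspection cost equals, throughout this interval,
\[
f(i)\,\alpha+\frac{B}{\alpha}+C,\qquad\text{where } C=\sum_{k=1}^m y_k\Bigl(1-\frac{f(i)}{f(k)}\Bigr).
\]
Neither $B$ nor $C$ depends on $\alpha$. The minimum over the interval is thus attained at an endpoint or where the derivative $f(i)-B/\alpha^2$ vanishes. Step 3 lists all these points.

\paragraph{Runtime and Number of Value Queries.} There are $O(n^3)$ pairs of an action and an interval. Each takes one sort, at most $n$ value queries, $O(n)$ arithmetic operations and at most one square root.

The square roots, which Example~\ref{ex:main} shows to be unavoidable, can be handled exactly. For rational data, every listed payment, probability and utility has the form $r+s\sqrt z$, with $r,s,z$ rational and of polynomial bit length. Two such numbers, even with different $z$, can be compared by a constant number of sign tests and squarings. Hence the number of bit operations is polynomial in the input length as well.

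\paragraph{Support.} A listed scheme inspects either $\emptyset$ alone or sets among $S_0,\dots,S_m$, where $m\le n-1$. This completes the proof. \qed

\subsection{Saving Value Queries}

Theorem~\ref{thm:main} does not depend on the next statement, which shows that most of the algorithm's queries are repetitions. The counting argument is a standard one for sweeping lines in the plane (see, e.g., \cite{GoodmanP80}).

\begin{proposition}\label{prop:queries}
The algorithm queries at most $n(n+3)/2$ distinct non-empty sets, and these sets are determined by $f$ and $c$ alone.
\end{proposition}

\begin{proof}
For $u\ge0$, let $\sigma_u$ be the order of $A^+$ by $(u+c(j))/f(j)$, with ties broken as in Step 2. This order does not depend on $i$. Every order computed in Step 2 is $\sigma_u$ for $u=\alpha f(i)-c(i)$, where $\alpha$ is the midpoint of the interval. The algorithm queries only singletons and prefixes of these orders, and $v$ plays no role in selecting them.

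The sorting keys are affine in $u$, so each pair of actions changes its relative order at most once as $u$ grows. Arrange the computed orders by increasing $u$, and pass from each to the next by adjacent transpositions of the pairs on which they disagree. This takes at most $\binom n2$ transpositions in total, and each of them changes exactly one prefix. Adding the at most $n$ non-empty prefixes of the first order and the $n$ singletons gives at most $\binom n2+2n=n(n+3)/2$ sets.
\end{proof}

\section{Discussion}

For a fixed action and payment, the optimal inspection is a threshold rule, and the choice between inspecting the deviations and inspecting the suggested action can be made after the threshold is drawn. Submodularity enters only in the case $i\notin S$ of inequality~\eqref{eq:price}. For other monotone costs the rule is still IC, but the prices no longer certify that it is optimal. This is consistent with the exponential query lower bound for XOS costs in \cite{EzraLR26}. We leave open whether $o(n^2)$ value queries suffice for submodular costs.

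\end{document}
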